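\documentclass[reqno,centertags,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\veps}{\varepsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Ima}{Im}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Zeros of OP With Periodic Coefficients]
{Zeros of Orthogonal Polynomials With Periodic Recursion Coefficients: \\
A Short Proof of the Fine Structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Simon's description of the zeros of orthogonal polynomials with periodic recursion coefficients, on the line and on the circle, with clock estimates that are uniform up to band edges and singular points. A $2\times2$ determinant controls the zeros off the bands, and a phase that increases along a curve controls the rest. The bounds on the number of limit points off the bands are also improved.
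\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Orthonormal polynomials on the real line (OPRL) are generated from $p_{-1}=0$, $p_0=1$ by
\begin{equation}\label{oprl}
xp_n(x)=a_{n+1}p_{n+1}(x)+b_{n+1}p_n(x)+a_np_{n-1}(x)
\end{equation}
with $a_n>0$ and $b_n\in\bbR$. Those on the unit circle (OPUC) are generated from $\varphi_0=1$ by
\begin{equation}\label{opuc}
\rho_n\varphi_{n+1}(z)=z\varphi_n(z)-\bar\alpha_n\varphi_n^*(z)
\end{equation}
with $\alpha_n$ in the open unit disk $\bbD$, $\rho_n=(1-\abs{\alpha_n}^2)^{1/2}$, and $\varphi_n^*(z)=z^n\overline{\varphi_n(1/\bar z)}$. We write $d\rho$ and $d\mu$ for the two orthogonality measures. Simon \cite{S3} determined the fine structure of the zeros when the coefficients have period $p$. Our purpose is to prove his results more simply.

In the periodic case, the support of the measure consists of $p$ bands (intervals or arcs, which may touch) and finitely many mass points. Let $B$ be the union of the bands and $k$ the distribution function of its equilibrium measure. We call $z_0$ a \emph{limit of zeros} of a sequence of polynomials if each neighborhood of $z_0$ contains a zero of all but finitely many of them. For OPRL, we prove:
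\begin{itemize}
\item[(1)] The zeros of $p_{mp-1}$ are those of $p_{p-1}$ and the points that cut each band into $m$ parts of equal equilibrium measure.

\item[(2)] Each closed band contains $n/p+O(1)$ zeros of $p_n$. Consecutive zeros in a band satisfy, uniformly,
\begin{equation}\label{clockR}
k(x_{\ell+1})-k(x_\ell)=\frac1n+O\Bigl(\frac1{n^2}\Bigr).
\end{equation}

\item[(3)] The limits of zeros of $\{p_n\}$ are exactly the points of $\supp(d\rho)$.

\item[(4)] For fixed $b$, the sequence $\{p_{mp+b-1}\}_m$ has at most $2p-2$ limits of zeros in $\bbC\setminus B$, and its zeros accumulate nowhere else in $\bbC\setminus B$.
\end{itemize}

For OPUC, we assume that some $\alpha_n$ is nonzero. (Otherwise $\varphi_n=z^n$, for which ($1'$) and ($4'$) are trivial and ($2'$) and ($3'$) are false.) We prove:
\begin{itemize}
\item[($1'$)] The zeros of $\varphi_{mp}-\varphi_{mp}^*$ are those of $\varphi_p-\varphi_p^*$ and the points that cut each band into $m$ parts of equal equilibrium measure.

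\item[($2'$)] Near each band, $\varphi_n$ has $n/p+O(1)$ zeros. They lie within $O(\log n/n)$ of the band, and their arguments obey \eqref{clockR} with the uniform error $O(1/(n\log n))$. Away from finitely many singular points, these bounds become $O(1/n)$ and $O(1/n^2)$.

\item[($3'$)] The limits of zeros of $\{\varphi_n\}$ are exactly the points of $\supp(d\mu)$.

\item[($4'$)] For fixed $b$, the sequence $\{\varphi_{mp+b}\}_m$ has at most $2p$ limits of zeros in $\bbC\setminus B$, and its zeros accumulate nowhere else in $\bbC\setminus B$.
\end{itemize}
These contain the main results of \cite{S3}, where the bounds in (4) and ($4'$) are $2p+2b-3$ and $2p+2b-1$ for $b=1,\dots,p$.

Section~\ref{s2} treats OPRL and Section~\ref{s3} treats OPUC. Apart from textbook properties of orthogonal polynomials, we quote only the description of the bands, the support, and $k$ in terms of the discriminant.

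There are three simplifications. First, the determinant identity \eqref{W} replaces the spectral projections, the expansions at infinity, and the degree count on a hyperelliptic surface in \cite{S3}. It also gives the nonvanishing needed on the real bands. Second, we take the Floquet angle as the independent variable, so that everything is meromorphic across the band edges. Third, the hardest statement, ($2'$), is obtained in \cite{S3} by referring to the analysis of a similar equation in \cite{S1}. Here it comes from Lemma~\ref{Lcurve}, a calculus argument that gives existence, uniqueness, spacing, and number of the zeros together, at singular and regular points alike.

The closest earlier work is \cite{S3} itself, which has the only proof of the full statement known to us. From it we keep the use of Hurwitz's theorem, the reduction to an equation of the form \eqref{eq}, the phase argument on the line, and the idea of the proofs of (3) and ($3'$). The expression of periodic orthogonal polynomials through Chebyshev polynomials, which amounts to \eqref{binet}, is well known; see de Jesus--Petronilho \cite{dJP} for OPRL, and Peherstorfer--Steinbauer \cite{PS} and Simanek \cite{Sk} for OPUC. Simanek uses it to rederive the asymptotics off the bands and to study singular points. Limits of zeros for general linear recursions go back to Beraha--Kahane--Weiss \cite{BKW}. Our polynomial $W$ is a determinant of Tur\'an type, a familiar tool for periodic problems (see, e.g., \cite{ST}). Level curves are used to locate zeros of OPUC in, for example, Mart\'inez-Finkelshtein--McLaughlin--Saff \cite{MMS}. For zeros on several intervals under hypotheses on the measure, see Peherstorfer \cite{Peh}.

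\section{OPRL With Periodic Jacobi Parameters}\label{s2}

We first fix notation. With $a_0=a_p$, put
\[
A_n(z)=\frac1{a_{n+1}}\begin{pmatrix}z-b_{n+1}&-a_n\\ a_{n+1}&0\end{pmatrix},
\qquad T_n=A_{n-1}\cdots A_0,\qquad T=T_p,
\]
where $T_0$ is the identity. The first column of $T_n$ is $(p_n,p_{n-1})^t$, and $\det T_n=a_0/a_n$. In particular, $\det T=1$. The discriminant is $\Delta=\tr T$. We use these standard facts \cite[Chapter~5]{Sz}:
\begin{itemize}
\item[(F1)] $B=\{z\in\bbC\mid\Delta(z)\in[-2,2]\}$ is a union of $p$ compact real intervals $I_1,\dots,I_p$ (the bands, from left to right) with disjoint interiors. $\Delta$ maps each one bijectively onto $[-2,2]$.
\item[(F2)] The support of the measure is $B$ together with finitely many mass points.
\item[(F3)] The equilibrium measure of $B$ is $dk=\abs{\Delta'}\,dx/(\pi p\sqrt{4-\Delta^2}\,)$.
\end{itemize}
Thus each band $I=I_j$ has an increasing parametrization $X\colon[0,\pi]\to I$ with
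\begin{equation}\label{X}
\Delta(X(\theta))=2\sigma\cos\theta,\qquad
k(X(\theta))=\frac{j-1}p+\frac\theta{\pi p},
\end{equation}
where $\sigma=\pm1$ depends on the band.

The following lemma contains the algebra for both OPRL and OPUC.

\begin{lemma}\label{Lalg}
Let $A_n$ be any $p$-periodic sequence of $2\times2$ matrices, with $T_n$ and $T$ as above, and let $\lambda_\pm$ be the eigenvalues of $T$ in either order. Fix $b\geq0$, a row vector $\xi$, and a column vector $v$. Put $u_m=\xi T_{mp+b}v$ and $S=A_{p+b-1}\cdots A_b$. Then
\begin{equation}\label{binet}
(\lambda_+-\lambda_-)u_m=\lambda_+^m(u_1-\lambda_-u_0)-\lambda_-^m(u_1-\lambda_+u_0),
\end{equation}
and $W:=(u_1-\lambda_-u_0)(u_1-\lambda_+u_0)$ satisfies
\begin{equation}\label{W}
W=-\det\begin{pmatrix}\xi\\ \xi S\end{pmatrix}\,\det T_b\,\det\begin{pmatrix}v&Tv\end{pmatrix}.
\end{equation}
\end{lemma}

\begin{proof}
Since $u_m=\xi T_bT^mv$, the Cayley--Hamilton theorem gives
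\begin{equation}\label{rec}
u_{m+2}=(\lambda_++\lambda_-)u_{m+1}-\lambda_+\lambda_-u_m .
\end{equation}
Both sides of \eqref{binet} solve this recursion, and they agree for $m=0,1$. Also, \eqref{rec} gives $W=u_1^2-u_0u_2$. Since $ST_b=T_bT$,
\[
\begin{pmatrix}u_0&u_1\\u_1&u_2\end{pmatrix}
=\begin{pmatrix}\xi\\ \xi S\end{pmatrix}T_b\begin{pmatrix}v&Tv\end{pmatrix},
\]
and taking determinants proves \eqref{W}.
\end{proof}

In this section, $\xi=(0,1)$, $v=(1,0)^t$, and $0\leq b\leq p$. Then
\begin{equation}\label{WR}
u_m=p_{mp+b-1},\qquad W=\frac{a_0}{a_b}\,S_{21}T_{21}.
\end{equation}
Here $T_{21}=p_{p-1}$, whose zeros are called the Dirichlet points, and $S_{21}$ is the same polynomial for the parameters shifted by $b$. Both have degree $p-1$ and simple real zeros. At such a zero, $T$ or $S$ is a real triangular matrix with determinant $1$ and trace $\Delta$, so $\abs\Delta\geq2$. Hence \emph{$W$ has degree $2p-2$, its zeros are at most double, and none is interior to a band.}

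\begin{theorem}\label{TexactR}
The zeros of $p_{mp-1}$ are the $p-1$ Dirichlet points and the $(m-1)p$ points of $B$ at which
\begin{equation}\label{grid}
k=\frac{j-1}p+\frac q{mp},\qquad j=1,\dots,p,\quad q=1,\dots,m-1.
\end{equation}
\end{theorem}

\begin{proof}
For $b=0$ we have $u_0=0$, so \eqref{rec} gives $p_{mp-1}=p_{p-1}U_{m-1}(\Delta/2)$, where $U_{m-1}(\cos\theta)=\sin m\theta/\sin\theta$. The zeros of $U_{m-1}$ are $\cos(\pi q/m)$ for $1\leq q\leq m-1$. Now use \eqref{X}.
\end{proof}

{\it Remark.} As in \cite[Theorem~2.3]{S3}, interlacing then shows that the number of zeros of $p_n$ interior to a band differs from $m-1$ by at most $\abs{n-(mp-1)}$.

\smallskip
Off $B$, the eigenvalues of $T$ have different moduli. We label them so that $\abs{\lambda_+}>\abs{\lambda_-}$, which makes them analytic on $\bbC\setminus B$, and set
\begin{equation}\label{jb}
j_b=\frac{u_1-\lambda_-u_0}{\lambda_+-\lambda_-}.
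\end{equation}

\begin{theorem}\label{ToffR}
Locally uniformly on $\bbC\setminus B$, we have $\lambda_+^{-m}p_{mp+b-1}\to j_b$, and $j_b$ vanishes at no more than $2p-2$ points there. If $j_b$ vanishes to order $\kappa\geq0$ at $z_0\notin B$, then each small disk about $z_0$ contains exactly $\kappa$ zeros of $p_{mp+b-1}$ for all large $m$.
\end{theorem}

\begin{proof}
The limit follows from \eqref{binet}. Every zero of $j_b$ is a zero of $W$. The last assertion is Hurwitz's theorem.
\end{proof}

This proves (1) and (4). To reach the ends of the bands, we continue $X$ past them.

\begin{lemma}\label{LX}
$X$ extends analytically to a complex neighborhood of $[0,\pi]$, and $X'>0$ on $(0,\pi)$. Each end $c\in\{0,\pi\}$ is either \emph{closed}, meaning $X'(c)>0$, or \emph{open}, meaning $X(2c-\theta)=X(\theta)$ and $X''(c)\neq0$.
\end{lemma}

\begin{proof}
Let $\Delta-\Delta(x_0)$ vanish to order $\kappa$ at $x_0\in I$. Near $x_0$, the set $\Delta^{-1}([-2,2])$ consists of $2\kappa$ arcs leaving $x_0$ if $x_0$ is interior to $I$, and of $\kappa$ arcs if it is an endpoint. By (F1), the arcs are real, so there are at most two. Thus $\kappa=1$ in the interior, where the inverse function theorem applies.

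At the left endpoint, write \eqref{X} as $2-\sigma\Delta(X)=4\sin^2(\theta/2)$. If $\kappa=1$, then $X$ is an analytic function of $\sin^2(\theta/2)$ with nonzero derivative, so the end is open. If $\kappa=2$, then $2-\sigma\Delta=h^2$ with $h$ analytic and $h'(x_0)>0$. So $X=h^{-1}(2\sin(\theta/2))$ and the end is closed. The right endpoint is symmetric.
\end{proof}

At $X(\theta)$, the eigenvalues of $T$ are $\omega e^{\pm i\theta}$, where for now $\omega=\sigma$. Evaluate $u_m$ and $W$ at this point and define
\begin{equation}\label{fg}
f_\pm(\theta)=u_1-\omega e^{\pm i\theta}u_0,\qquad g=f_+/f_- .
\end{equation}
Lemma~\ref{Lalg} becomes
\begin{equation}\label{main}
2i\omega^{1-m}u_m\sin\theta=e^{imθ}f_--e^{-im\theta}f_+,\qquad f_+f_-=W .
\end{equation}
Since $W\not\equiv0$, the function $g$ is meromorphic near $[0,\pi]$ and not identically zero. Wherever $f_-\sin\theta\neq0$, the equation $u_m=0$ is equivalent to
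\begin{equation}\label{eq}
e^{2im\theta}=g(\theta).
\end{equation}

\begin{theorem}\label{TclockR}
Fix $b$ and a closed band $I$, and let $n=mp+b-1$. There is an integer $D$ such that $p_n$ has exactly $m-D$ zeros in $I$ for all large $m$. Consecutive ones obey \eqref{clockR}, uniformly on $I$.
\end{theorem}

\begin{proof}
For real $\theta$, we have $f_-=\overline{f_+}$. So $\abs{f_-}^2=W\neq0$ on $(0,\pi)$ and $\abs g=1$ there. Being meromorphic, $g$ therefore has no zero or pole on $[0,\pi]$, and $g=e^{2i\gamma}$ with $\gamma$ real analytic on this closed interval. The zeros interior to $I$ correspond to the solutions in $(0,\pi)$ of
\begin{equation}\label{phase}
m\theta-\gamma(\theta)\in\pi\bbZ .
\end{equation}
The left side has derivative $m+O(1)$, so consecutive solutions in $[0,\pi]$ differ by $\pi/m+O(m^{-2})$. By \eqref{X}, this is \eqref{clockR}. The solutions in $(0,\pi)$ are counted by the multiples of $\pi$ in $(-\gamma(0),m\pi-\gamma(\pi))$, so their number is $m$ minus a constant.

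It remains to consider an endpoint $x_0$ of $I$. There $\lambda_+=\lambda_-=\pm1$, so by \eqref{rec}, $\lambda_+^{-m}u_m(x_0)$ is affine in $m$. Hence either $u_m(x_0)\neq0$ for all large $m$, or $u_m(x_0)=0$ for all $m$. In the second case, as $x=X(\theta)\to x_0$ in $I$, we have $u_0=O(\abs{x-x_0})=O(\abs{f_-})$, because the zeros of $W$ are at most double. So
\[
\abs{g-1}=2\abs{u_0\sin\theta}/\abs{f_-}\to0 .
\]
Thus this zero also corresponds to a solution of \eqref{phase}, and the spacing estimate covers it.
\end{proof}

There are finitely many $b$ and $I$, so (2) follows. Finally, we prove (3).

\begin{proposition}\label{PlimR}
The set of limits of zeros of $\{p_n\}$ is $\supp(d\rho)$.
\end{proposition}

\begin{proof}
By the count and the spacing in Theorem~\ref{TclockR}, every point of $B$ is a limit of zeros. By Theorem~\ref{ToffR}, a point $z_0\notin B$ is one exactly when $j_b(z_0)=0$ for all $b$. Since $\abs{\lambda_-}<1<\abs{\lambda_+}$, \eqref{binet} shows that this is equivalent to $\sum_n\abs{p_n(z_0)}^2<\infty$. That says $z_0$ is an eigenvalue of the Jacobi matrix, that is, a mass point of $d\rho$. Now use (F2).
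\end{proof}

\section{OPUC With Periodic Verblunsky Coefficients}\label{s3}

We now build $T_n$, $T$, and $S$ from
\[
A_n(z)=\frac1{\rho_n}\begin{pmatrix}z&-\bar\alpha_n\\-\alpha_nz&1\end{pmatrix},
\]
so that $T_n(1,1)^t=(\varphi_n,\varphi_n^*)^t$ and $\det T_n=z^n$. We need three general facts \cite[Theorem~1.7.1, eqn.~(2.2.70), Theorem~2.7.3]{OPUC}. All zeros of $\varphi_n$ lie in $\bbD$. On $\bbD$, one has $\abs{\varphi_n^*(z)}^2\geq1-\abs z^2$. A point $z\in\partial\bbD$ is a mass point if and only if $\sum_n\abs{\varphi_n(z)}^2<\infty$.

Write $z=e^{ix}$, so that $\abs z<1$ means $\Ima x>0$. The discriminant
\[
\Delta(x)=e^{-ipx/2}\,\tr T(e^{ix})
\]
is entire, and real on $\bbR$. Facts (F1)--(F3) hold in the variable $x$ modulo $2\pi$ \cite[Theorems~11.1.1--11.1.3]{OPUC}. (That reference takes $p$ even. For odd $p$, apply it to the period $2p$, whose discriminant is $\Delta^2-2$.) We identify each interval $I_j$ with its arc, so that $B\subset\partial\bbD$. Formula \eqref{X} and Lemma~\ref{LX} used only these facts, so they remain valid.

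The variable $x$ misses $z=0$. There, for $n\geq b$,
\begin{equation}\label{zero}
A_n(0)\cdots A_b(0)=\frac1{\rho_n\cdots\rho_b}
\begin{pmatrix}0&-\bar\alpha_n\\0&1\end{pmatrix}.
\end{equation}
So $\tr T(0)\neq0=\det T(0)$, and we can again label the eigenvalues analytically, with $\abs{\lambda_+}>\abs{\lambda_-}$, on all of $\bbC\setminus B$. Also, $\varphi_n(0)\neq\varphi_n^*(0)$ for $n\geq1$. The Dirichlet points are now the zeros of $\varphi_p-\varphi_p^*$.

\begin{theorem}\label{TexactC}
The zeros of $\varphi_{mp}-\varphi_{mp}^*$ are the Dirichlet points and the $(m-1)p$ points of $B$ at which \eqref{grid} holds.
\end{theorem}

\begin{proof}
Take $\xi=(1,-1)$, $v=(1,1)^t$, and $b=0$. Then $u_0=0$, and \eqref{rec} gives
\[
\varphi_{mp}-\varphi_{mp}^*=(\varphi_p-\varphi_p^*)\,e^{i(m-1)px/2}\,U_{m-1}(\Delta(x)/2).
\]
Since $z=0$ is not a zero, \eqref{X} finishes the proof.
\end{proof}

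From now on, $\xi=(1,0)$, $v=(1,1)^t$, and $0\leq b\leq p$. Then
\begin{equation}\label{WC}
u_m=\varphi_{mp+b},\qquad W=z^b\,S_{12}\,(\varphi_p-\varphi_p^*).
\end{equation}
The second column of $A_b$ is constant, so $\deg S_{12}\leq p-1$. Let $n$ be the last index in $[b,p+b-1]$ with $\alpha_n\neq0$. The later factors of $S$ equal $\diag(z,1)$, so $S_{12}$ is a power of $z$ times $(A_n\cdots A_b)_{12}$, and this entry is nonzero at $0$ by \eqref{zero}. Hence \emph{$W\not\equiv0$, and $W$ has at most $2p$ distinct zeros} ($2p-1$ if $b=0$). Define $j_b$ by \eqref{jb}.

\begin{theorem}\label{ToffC}
Locally uniformly on $\bbC\setminus B$, we have $\lambda_+^{-m}\varphi_{mp+b}\to j_b$, and $j_b$ vanishes at no more than $2p$ points there {\rm(}$2p-1$ if $b=0${\rm)}. If $j_b$ vanishes to order $\kappa\geq0$ at $z_0\notin B$, then each small disk about $z_0$ contains exactly $\kappa$ zeros of $\varphi_{mp+b}$, with multiplicity, for all large $m$.
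\end{theorem}

\begin{proof}
Repeat the proof of Theorem~\ref{ToffR}, using \eqref{WC}.
\end{proof}

We come to the zeros near the bands. They again solve \eqref{eq}, but $g$ is no longer unimodular on the real axis, and it may vanish there. So we replace the axis by the curve on which the two sides of \eqref{eq} have equal modulus. This curve stays so far from the zeros of $g$ that $g'/g=o(m)$ along it, which is all that the phase argument needs.

\begin{lemma}\label{Lcurve}
Let $J\subset\bbR$ be a compact interval and $R=\{s+iy\mid s\in J,\ \abs y\leq\delta\}$. Let $g\not\equiv0$ be meromorphic near $R$, and suppose that the set $Z$ of its zeros and poles in $R$ is real. Put
\[
\eta=\frac{\log m}m,\qquad\veps=\frac1{\log m}.
\]
Then for large $m$, with uniform constants:
\begin{itemize}
\item[{\rm(i)}] $L=\{\theta\in R\mid\abs{e^{2im\theta}}=\abs{g(\theta)}\}$ is a smooth graph $\{s+iy(s)\mid s\in J\}$, with $y=O(\eta)$ and $y'=O(\veps)$.
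\item[{\rm(ii)}] The solutions $\theta_\ell=s_\ell+iy(s_\ell)$ of \eqref{eq} in $R$ are simple. Listed from left to right, they obey $s_{\ell+1}-s_\ell=\pi/m+O(\veps/m)$. Any interval $J'\subset J$ contains $m\abs{J'}/\pi+O(1)$ of the $s_\ell$.
\end{itemize}
Over any fixed closed subinterval of $J$ that misses $Z$, the estimates hold with $\eta=\veps=1/m$.
\end{lemma}

\begin{proof}
Write $g=e^h\prod_{c\in Z}(\theta-c)^{\kappa_c}$, with $h$ analytic near $R$ and nonzero integers $\kappa_c$. With $d=\min(1,\dist(\theta,Z))$, we have on $R$
\[
\abs{g'/g}\leq C/d,\qquad
\log(1/d)-C\leq\bigl|\log\abs g\bigr|\leq C\log(1/d)+C .
\]
On $L$, the middle term equals $2m\abs{\Ima\theta}$. If a point of $L$ had $d<\eta/4$, then $\abs{\Ima\theta}\leq d$ because $Z$ is real, and so $\log(4/\eta)-C\leq\frac12\log m$. This fails for large $m$. Hence $d\geq\eta/4$ on $L$, and with $F=e^{2im\theta}/g$,
\begin{equation}\label{key}
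\Ima\theta=O(\eta),\qquad F'/F=2im\,(1+O(\veps))\qquad\text{on }L .
\end{equation}
Where $d$ is bounded below, the same inequalities give \eqref{key} with $\eta=\veps=1/m$. The estimates that follow depend only on \eqref{key}.

For large $m$, we have $\abs F>1$ on the bottom of $R$ and $\abs F<1$ on the top. As $\abs F$ is continuous with values in $[0,\infty]$, each vertical segment of $R$ meets $L=\{\abs F=1\}$. At every meeting point, $\partial_y\log\abs F=\Real(iF'/F)<0$ by \eqref{key}. A continuous function that meets a level only by crossing it downward meets it at most once. So $L$ is a graph, and it is smooth by the implicit function theorem.

Write $F(s+iy(s))=e^{i\Phi(s)}$ with $\Phi$ real and smooth. By \eqref{key},
\[
\Phi'=2m\,(1+O(\veps))(1+iy').
\]
Since $\Phi'$ is real, $y'=O(\veps)$ and $\Phi'=2m(1+O(\veps))$. The solutions of \eqref{eq} are the points with $\Phi\in2\pi\bbZ$. This gives their spacing, and they are simple because $F'\neq0$. To count them, note that
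\[
\Phi=2ms-\Ima h-\sum_{c\in Z}\kappa_c\arg(\theta-c).
\]
Each argument changes by at most $2\pi$ along $L$, since $L$ avoids $c$ and meets the vertical line through $c$ only once.
\end{proof}

Following \cite{S3}, we call a point of $B$ \emph{singular} (for the given $b$) if the radial limit of $j_b$ from inside $\bbD$ vanishes there. By \eqref{jb}, singular points are zeros of $W$, so there are finitely many.

\begin{theorem}\label{TclockC}
Fix $b$ and a closed band $I$, and let $n=mp+b$. There is an $r<1$ such that, for large $m$, the zeros of $\varphi_n$ with $\abs z\geq r$ and $\arg z\in I$ are simple, have distinct arguments, and number $n/p+O(1)$. Listed by increasing argument, they obey, uniformly in $\ell$,
\begin{align}
1-\abs{z_\ell}&=O\Bigl(\frac{\log n}n\Bigr),\label{c1}\\
k(\arg z_{\ell+1})-k(\arg z_\ell)&=\frac1n+O\Bigl(\frac1{n\log n}\Bigr),\label{c2}\\
\abs{z_{\ell+1}/z_\ell}&=1+O\Bigl(\frac1{n\log n}\Bigr).\label{c3}
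\end{align}
For arguments in a closed subarc of $I$ with no singular point {\rm(}possibly all of $I${\rm)}, the three errors are $O(1/n)$, $O(1/n^2)$, and $O(1/n^2)$.
\end{theorem}

\begin{proof}
\emph{Reduction to the lemma.} At $z=e^{iX(\theta)}$, the eigenvalues of $T$ are $\omega e^{\pm i\theta}$ with $\omega=\sigma e^{ipX(\theta)/2}$. Define $f_\pm$ and $g$ by \eqref{fg}, so that \eqref{main} holds. Let $J$ be $[0,\pi]$, extended by $\delta$ beyond each closed end. Take $\delta$ so small that $X$ is analytic near $R$, that $X'>0$ on $J$ except at open ends, and that $f_+f_-\sin\theta$ has no zero in $R\setminus[0,\pi]$. Then Lemma~\ref{Lcurve} applies.

By the open mapping theorem and the symmetry of $X$ at open ends, $X(R)$ is a neighborhood of $I$. Choose $r$ so that it contains every $x$ with $\Real x\in I$ and $0\leq\Ima x\leq\log(1/r)$. Since $\varphi_n$ has no zero on $\partial\bbD$, the zeros of $\varphi_n(e^{iX(\theta)})$ in $R$ are nonreal. By \eqref{main}, they are exactly the $\theta_\ell$ other than $0$ and $\pi$, and they are simple. Put $z_\ell=e^{iX(\theta_\ell)}$.

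\emph{Moduli.} Since $X$ is real on $J$, along $L$ we have $\Ima X=O(\eta)$ and
\[
\frac{d}{ds}\Ima X(s+iy(s))=O(\abs y+\abs{y'})=O(\veps).
\]
Hence $1-\abs{z_\ell}=O(\eta)$ and $\abs{z_{\ell+1}/z_\ell}=1+O(\veps/m)$.

\emph{Arguments.} We claim that $\abs{y(s)}\leq C\eta X'(s)$ on $J$. This is clear except near an open end $c$. There $f_\pm(2c-\theta)=f_\mp(\theta)$, so $g(2c-\theta)g(\theta)=1$. It follows that $c\notin Z$ and $g(c)=\pm1$, so $y(c)=0$. Near $c$ we have $y'=O(1/m)$, and therefore $y(s)=O(\abs{s-c}/m)$. Since $X''(c)\neq0$, the claim follows.

By Taylor's formula,
\[
\Real X(s+iy(s))=X(s)+O(y(s)^2)=X(s)+O(\eta^2X'(s)^2).
\]
Since $X''$ is bounded, $X'\geq\frac12X'(s)$ on an interval about $s$ whose radius is a fixed multiple of $X'(s)$. So the value above equals $X(t)$ for a $t$ in that interval with $t=s+O(\eta^2)$. In particular, $t$ does not pass an open end, and $X(t)\in I$ if and only if $t\in[0,\pi]$. Let $t_\ell$ correspond to $s_\ell$. As $\eta^2=O(\veps/m)$,
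\[
\arg z_\ell=X(t_\ell),\qquad t_{\ell+1}-t_\ell=\frac\pi m+O\Bigl(\frac\veps m\Bigr).
\]
Thus the $t_\ell$ increase strictly, and those in $[0,\pi]$ form a consecutive block of length $m+O(1)$. Discarding $\theta_\ell=0$ or $\pi$ can remove only the first or the last member. Together with \eqref{X}, this proves the count and \eqref{c1}--\eqref{c3}. It also gives the sharper errors away from $Z$, where $\eta=\veps=1/m$.

\emph{Singular points.} It remains to check that $e^{iX(c)}$ is singular for each $c\in Z$. Such a $c$ lies in $[0,\pi]$ and is not an open end. So $X'(c)>0$, and near $c$, $\Ima X(\theta)$ has the sign of $\Ima\theta$. If $c$ were a pole of $g$, the $\theta_\ell$ near $c$ would have $\Ima\theta_\ell<0$ and would give zeros of $\varphi_n$ outside $\bbD$. So $g(c)=0$. For $\Ima\theta>0$, we have $\lambda_\pm=\omega e^{\mp i\theta}$, and \eqref{jb} reads $j_b=u_0\,g/(g-1)$. This tends to $0$ as $\theta\to c$.
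\end{proof}

{\it Remarks.} 1. By \eqref{c1}, the condition $\abs z\geq r$ selects the same zeros, for large $n$, as the condition $1-\abs z\leq n^{-1/2}$ of \cite[Theorem~3.5]{S3}. The proof also shows that zeros near an open end have their arguments in the band. So the points $e^{i\arg z_\ell}$ are the points of $B$ closest to the zeros near $B$.

\smallskip
2. Singular points do occur. Take $p=2$, $b=0$, and $\alpha_1=i\alpha_0\neq0$. Then $T(i)=\diag(-1,1)$, so $z=i$ is interior to a band and $W(i)=0$ by \eqref{WC}. There $f_+f_-=0$ but $f_+\neq f_-$, so the point comes from $Z$ and is singular.

\smallskip
This proves ($2'$), and only ($3'$) is left.

\begin{proposition}\label{PlimC}
The set of limits of zeros of $\{\varphi_n\}$ is $\supp(d\mu)$.
\end{proposition}

\begin{proof}
By Theorem~\ref{TclockC}, every point of $B$ is a limit of zeros. By Theorem~\ref{ToffC}, a point $z_0\notin B$ is one exactly when $j_b(z_0)=0$ for all $b$. If $\abs{z_0}=1$, then $\abs{\lambda_+\lambda_-}=1$. As in Proposition~\ref{PlimR}, the condition then says $\sum_n\abs{\varphi_n(z_0)}^2<\infty$, that is, $z_0$ is a mass point.

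No point with $\abs{z_0}>1$ is a limit of zeros. If a point with $\abs{z_0}<1$ were one, then $u_m=\lambda_-^mu_0$ at $z_0$ for each $b$, with $\abs{\lambda_-}^2\leq\abs{z_0}^p<1$. So $\varphi_n(z_0)\to0$. Choose $b$ with $\alpha_b\neq0$. Then \eqref{opuc} gives $\varphi_{mp+b}^*(z_0)\to0$, contradicting $\abs{\varphi_n^*(z_0)}^2\geq1-\abs{z_0}^2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BKW} S.~Beraha, J.~Kahane, and N.~J.~Weiss, \emph{Limits of zeroes of recursively defined polynomials}, Proc. Nat. Acad. Sci. U.S.A. \textbf{72} (1975), 4209.

\bibitem{dJP} M.~N.~de Jesus and J.~Petronilho, \emph{On orthogonal polynomials obtained via polynomial mappings}, J. Approx. Theory \textbf{162} (2010), 2243--2277.

\bibitem{MMS} A.~Mart\'inez-Finkelshtein, K.~T.-R.~McLaughlin, and E.~B.~Saff, \emph{Szeg\H{o} orthogonal polynomials with respect to an analytic weight: canonical representation and strong asymptotics}, Constr. Approx. \textbf{24} (2006), 319--363.

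\bibitem{Peh} F.~Peherstorfer, \emph{Zeros of polynomials orthogonal on several intervals}, Int. Math. Res. Not. (2003), 361--385.

\bibitem{PS} F.~Peherstorfer and R.~Steinbauer, \emph{Orthogonal polynomials on arcs of the unit circle, II. Orthogonal polynomials with periodic reflection coefficients}, J. Approx. Theory \textbf{87} (1996), 60--102.

\bibitem{Sk} B.~Simanek, \emph{Applications of a new formula for OPUC with periodic Verblunsky coefficients}, arXiv:1805.02781.

\bibitem{OPUC} B.~Simon, \emph{Orthogonal Polynomials on the Unit Circle, Parts 1 and 2}, AMS Colloquium Publications \textbf{54}, American Mathematical Society, Providence, RI, 2005.

\bibitem{S1} B.~Simon, \emph{Fine structure of the zeros of orthogonal polynomials, I. A tale of two pictures}, Electron. Trans. Numer. Anal. \textbf{25} (2006), 328--368.

\bibitem{S3} B.~Simon, \emph{Fine structure of the zeros of orthogonal polynomials, III. Periodic recursion coefficients}, Comm. Pure Appl. Math. \textbf{59} (2006), 1042--1062. Theorem numbers refer to arXiv:math/0412336.

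\bibitem{Sz} B.~Simon, \emph{Szeg\H{o}'s Theorem and Its Descendants}, Princeton University Press, Princeton, NJ, 2011.

\bibitem{ST} G.~\'Swiderski and B.~Trojan, \emph{Asymptotics of orthogonal polynomials with slowly oscillating recurrence coefficients}, arXiv:1902.02341.

\end{thebibliography}

\end{document}
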